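\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,mathtools,booktabs}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\ol}{\overline}
\newcommand{\jt}{\tilde{\jmath}}
\newcommand{\Geo}{\mathrm{Geo}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{intheorem}{Theorem}
\renewcommand{\theintheorem}{\Alph{intheorem}}
\theoremstyle{definition}
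\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The comparison theorem for quadratic Chabauty]{A short proof of the comparison theorem for quadratic Chabauty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a curve over $\Q$ of genus $g>1$ whose Jacobian has Mordell--Weil rank $g$ and N\'eron--Severi rank at least $2$. Duque-Rosero, Hashimoto and Spelier proved that its geometric quadratic Chabauty set lies inside its cohomological one, and described the complement. We give a short proof that needs no intersection theory on a regular model. We also show that their description of the complement is exact once roots of unity in the torsor are ignored, and that otherwise one more case must be added. This case occurs for $X_0^*(129)$ at $p=5$.
\end{abstract}
\maketitle

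\section{Introduction}

Let $X_\Q$ be a curve of genus $g>1$ over $\Q$, smooth, projective and geometrically irreducible. By Faltings \cite{Fal} it has finitely many rational points, but his proof does not list them. In practice one tries to trap them in a finite set of $p$-adic points. Chabauty \cite{Cha} and Coleman \cite{Col} achieve this when the Mordell--Weil rank $r$ of the Jacobian $J_\Q$ is less than $g$. Quadratic Chabauty, the first nonabelian step in Kim's program \cite{Kim}, reaches $r<g+\rho-1$, where $\rho$ is the N\'eron--Severi rank of $J_\Q$.

We are concerned with two forms of this method. The cohomological method of Balakrishnan and Dogra \cite{BD} cuts out a finite set $X(\Q_p)_{\Coh}$ by equations in $p$-adic heights. The geometric method of Edixhoven and Lido \cite{EL} lifts the Abel--Jacobi map $j_b$ to a $\G_m^{\rho-1}$-torsor $T$ over the N\'eron model of $J_\Q$. It keeps the set $X(\Z_p)_{\Geo}$ of points whose lift lies in the $p$-adic closure of $T(\Z)$. We write $X(\Z_p)^\mu_{\Geo}$ for the set of points whose lift lies there up to roots of unity. Duque-Rosero, Hashimoto and Spelier compared the two methods in \cite[Theorems~A and~8.5]{DRHS}. We prove their theorem in the following form.

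\begin{intheorem}[Comparison Theorem]\label{thm:main}
Let $b\in X_\Q(\Q)$, let $X/\Z$ be a proper regular model of $X_\Q$, and let $p>2$ be a prime of good reduction for $X_\Q$. Suppose that $r=g$, that $\rho>1$, and that $\ol{J_\Q(\Q)}$ has finite index in $J_\Q(\Q_p)$. Then
\[
X_\Q(\Q)\subseteq X(\Z_p)_{\Geo}\subseteq X(\Z_p)^\mu_{\Geo}\subseteq X(\Q_p)_{\Coh}.
\]
For $P\in X(\Q_p)_{\Coh}$ consider the following conditions \textup{(}see Definition~\ref{def:sieve}\textup{)}.
\begin{enumerate}
\item\label{c1} $P$ fails the Mordell--Weil sieve at $p$.
\item\label{c2} The Mordell--Weil group is of bad reduction at $p$, and $j_b(P)$ belongs to the $p$-saturation of $\ol{J_\Q(\Q)}$ but not to $\ol{J_\Q(\Q)}$.
\item\label{c3} $P$ fails the sieve on $T$ at $p$.
\end{enumerate}
Then $P\notin X(\Z_p)^\mu_{\Geo}$ if and only if \eqref{c1} or \eqref{c2} holds, and $P\notin X(\Z_p)_{\Geo}$ if and only if \eqref{c1}, \eqref{c2} or \eqref{c3} holds.
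\end{intheorem}

This differs from the original statement in one respect. In \cite[Theorem~8.5]{DRHS}, conditions \eqref{c1} and \eqref{c2} are said to describe the complement of $X(\Z_p)_{\Geo}$ itself. The proof there treats as injective a map $\Psi$ that acts on the fibers of the torsor by the $p$-adic logarithm, and that therefore forgets roots of unity. The set it describes is $X(\Z_p)^\mu_{\Geo}$. For $X(\Z_p)_{\Geo}$ the statement without \eqref{c3} is false, as Proposition~\ref{prop:example} shows.

The proof in \cite{DRHS} rests on two explicit computations over $\Z$. The first finds the generators of the fibers of the Poincar\'e torsor from intersection numbers, using \cite[Proposition~6.9.3]{EL}. The second finds the lift of $j_b$ by spreading out a correspondence and correcting it with a vertical divisor, using \cite[Propositions~7.5 and~7.8]{EL}. Both answers are then matched with the intersection formula for local heights. We need neither computation, nor that formula. They are all replaced by one observation: for $q\neq p$, \emph{a compact $q$-adic Lie group has no nonzero continuous homomorphism to $\Q_p$}. It forces the local height at $q$ to vanish on the $\Z_q$-points of the Poincar\'e torsor. After that, it suffices to know the lift of $j_b$ over $\Q$ and up to a scalar, because the product formula eliminates the scalar.

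Several ingredients come from earlier work. Mazur and Tate \cite{MT} introduced the view of local heights as splittings of a biextension, and vanishing on integral points is the property that defines their splitting at an unramified place. The splitting at $p$ was proposed as the link between the two methods in \cite[Section~9.3]{EL}. Our function $F$ and the identity in Proposition~\ref{prop:pullback} appear, up to sign, in \cite[Section~8]{DRHS}, and the multiplication by $p-1$ in Section~\ref{sec:integer} is taken from \cite[Section~4]{EL}. Besser, M\"uller and Srinivasan \cite{BMS} also work with functions on a torsor at every place. They compare their method with that of \cite{BD}, and refer to \cite{DRHS} for its relation to the geometric one. Betts \cite[Theorem~C]{Bet} uses Selmer schemes to identify a variant of the geometric set with the Chabauty--Kim locus in Mordell--Weil rank $0$. The linear analogue of Theorem~\ref{thm:main} is due to Hashimoto and Spelier \cite{HS}.

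\section{Overview and Set-up}\label{sec:setup}

This section defines the sets to be compared and lists the background that the proof uses. The hypotheses of Theorem~\ref{thm:main} hold throughout. Let $J/\Z$ be the N\'eron model of $J_\Q$ and $J^0$ its fiberwise identity component. Let $m$ be the least positive integer that kills all geometric component groups of $J$. We write $J(\Z)_0$ and $J(\Z_p)_0$ for the kernels of reduction modulo $p$, and a bar denotes $p$-adic closure.

\subsection{The biextension}
Let $\calM^\times\to J\times J^0$ be the Poincar\'e torsor, with $J_\Q^\vee$ identified with $J_\Q$ by $j_b^*$ \cite[Sections~2 and~6.3]{EL}. It is a biextension by $\G_m$. In particular, fixing the second coordinate gives a group scheme, an extension of $J$ by $\G_m$, with law $\otimes_1$. Fixing the first gives an extension of $J^0$ by $\G_m$, with law $\otimes_2$. Since $\Z$ has trivial Picard group, every point of $(J\times J^0)(\Z)$ lifts to $\calM^\times(\Z)$.

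We use an explicit description of the generic fiber only, where the line bundle $\calM$ is the Deligne pairing \cite[Sections~6.3--6.5]{EL}. For divisors $D,E$ of degree $0$ over a field of characteristic $0$, its fiber at $([D],[E])$ is $\Norm_D\calO(E)$, and the same holds in families. If $D$ and $E$ have disjoint supports, the section $1$ of $\calO(E)$ gives a point $\langle D,E\rangle$ of $\calM^\times$. This symbol turns sums in $D$ and in $E$ into $\otimes_1$ and $\otimes_2$, and
\begin{equation}\label{eq:symbol}
\langle D+\Div\varphi,E\rangle=\varphi(E)\langle D,E\rangle,\qquad
\langle D,E+\Div\varphi\rangle=\varphi(D)\langle D,E\rangle .
\end{equation}

\subsection{Heights}
Let $\chi_p=\log$ be the $p$-adic logarithm with $\log p=0$. For $q\neq p$ put $\chi_q(a)=-\ord_q(a)\log q$. The product formula says that $\sum_q\chi_q$ vanishes on $\Q^\times$. Fix an isotropic splitting of the Hodge filtration at $p$. For each prime $q$, Coleman and Gross \cite[Sections~1 and~5]{CG} define a local height $h_q(D,E)\in\Q_p$ for disjoint divisors of degree $0$ on $X_{\Q_q}$. It is continuous, symmetric and biadditive, and
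\begin{equation}\label{eq:principal}
h_q(D,\Div\varphi)=\chi_q(\varphi(D)).
\end{equation}
For divisors over $\Q$ the sum $h=\sum_qh_q$ is finite and defines a pairing on $J(\Q)$. By our hypotheses the logarithm of $J$ identifies $J(\Q)\otimes\Q_p$ with the Lie algebra of $J_{\Q_p}$. Through it, $h$ extends to a continuous biadditive pairing on $J(\Q_p)$.

\subsection{The two methods}
Put $n=\rho-1$. Let $Z_1,\dots,Z_n$ be divisors on $X_\Q\times X_\Q$ inducing a basis $f_1,\dots,f_n$ of the symmetric endomorphisms of $J$ of trace zero. Both methods depend only on the classes of the $Z_i$, so we may assume that no $Z_i$ has $(b,b)$ in its support. Set
\[
A_i(z)\coloneqq Z_i|_{z\times X}+Z_i|_{X\times b}-Z_i|_\Delta .
\]
This divisor has degree $0$, because $f_i$ has trace zero. Call $z\neq b$ \defi{general} if neither $(z,z)$ nor $(z,b)$ is in the support of any $Z_i$. All but finitely many points are general, and for general $z$ the divisors $z-b$ and $A_i(z)$ are disjoint.

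Define $\alpha_i\colon J\to J^0$ by $\alpha_i(x)=m(f_i(x)+[A_i(b)])$, so that $\alpha_i(j_b(z))=m[A_i(z)]$. Let $T_i=(\id,\alpha_i)^*\calM^\times$ and $T=T_1\times_J\dots\times_JT_n$. This is the torsor of \cite[Section~2]{EL}. Indeed, $\alpha_i$ is characterized there as the translate of $mf_i$ for which $j_b^*T_i$ is trivial on $X_\Q$, and we exhibit a trivialization in Section~\ref{sec:curve}.

A \defi{simple open} is an open subscheme $U$ of the smooth locus $X^\sm$ whose fiber at each prime $q$ is a single component of $X^\sm_{\F_q}$ having an $\F_q$-point. There are finitely many, and each point of $X(\Z)$ or $X(\Z_p)$ lies in one. On a simple open, $j_b$ has a lift $\jt_U\colon U\to T$, unique up to signs \cite[Section~2]{EL}.

\begin{definition}
Let $\mu$ be the torsion subgroup of $(\Z_p^\times)^n$, which acts on $T(\Z_p)$. With $U$ running over the simple opens, put
\[
X(\Z_p)_{\Geo}\coloneqq\bigcup_U\jt_U^{\,-1}\bigl(\ol{T(\Z)}\bigr),\qquad
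X(\Z_p)^\mu_{\Geo}\coloneqq\bigcup_U\jt_U^{\,-1}\bigl(\mu\cdot\ol{T(\Z)}\bigr),
\]
where the preimages are taken in $U(\Z_p)$.
\end{definition}

The cohomological method attaches to $Z_i$ a locally analytic function $\sigma_i\colon X(\Q_p)\to\Q_p$, the global Nekov\'a\v{r} height minus its component at $p$ \cite[Section~2]{BDMTV}. By \cite[Theorem~6.3]{BD}, the Nekov\'a\v{r} heights of a general point $z$ are the Coleman--Gross heights of the pair $(z-b,-A_i(z))$. Thus
\begin{equation}\label{eq:sigma}
\sigma_i(z)=h_p(z-b,A_i(z))-h([z-b],[A_i(z)])\qquad\text{for general }z .
\end{equation}
The method is stated in these terms in \cite[Theorem~1.2]{BD}, and the proof in \cite{DRHS} starts from the same formula. We use nothing about $\sigma_i$ except \eqref{eq:sigma} and continuity.

\begin{definition}[{\cite[Section~8]{DRHS}}]\label{def:coh}
For a simple open $U$, choose general points $z_q\in U(\Z_q)$ and put $c_{U,i}\coloneqq-\sum_{q\neq p}h_q(z_q-b,A_i(z_q))$. With $\sigma=(\sigma_i)_i$ and $c_U=(c_{U,i})_i$, put
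\[
X(\Q_p)_{\Coh}\coloneqq\bigcup_U\{z\in X(\Q_p)\mid\sigma(z)=c_U\}.
\]
\end{definition}

We will see that the sum $c_{U,i}$ is finite and does not depend on the $z_q$.

\subsection{Structure of the paper}
Section~\ref{sec:biext} constructs a function $F$ on $T(\Z_p)$ that vanishes on $T(\Z)$. Section~\ref{sec:curve} shows that $F$ restricts to $m(\sigma-c_U)$ on the curve, and Section~\ref{sec:integer} determines which zeros of $F$ lie in $\ol{T(\Z)}$. Theorem~\ref{thm:main} follows in Section~\ref{sec:comparison}. Section~\ref{sec:example} is not part of the proof; it shows that condition \eqref{c3} cannot be omitted.

\section{Heights on the biextension}\label{sec:biext}

For each prime $q$ define $\psi_q\colon\calM^\times(\Q_q)\to\Q_p$ by
\[
\psi_q\bigl(a\langle D,E\rangle\bigr)\coloneqq\chi_q(a)+h_q(D,E),\qquad a\in\Q_q^\times .
\]
This is well defined by \eqref{eq:symbol} and \eqref{eq:principal}, and it is additive for $\otimes_1$ and $\otimes_2$. It is continuous because $h_q$ is: locally on $J_{\Q_q}\times J_{\Q_q}$ one can take $D$ and $E$ in disjoint algebraic families.

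\begin{lemma}\label{lem:vanish}
If $q\neq p$, then $\psi_q$ vanishes on $\calM^\times(\Z_q)$.
\end{lemma}
\begin{proof}
Fix $y\in J^0(\Z_q)$. The points of $\calM^\times(\Z_q)$ with second coordinate $y$ are the $\Z_q$-points of a smooth group scheme of finite type. They form a compact group whose kernel of reduction is a pro-$q$ group of finite index. On this group $\psi_q$ is a continuous homomorphism. Its image is a compact subgroup of $\Q_p$, hence pro-$p$ and torsion-free, and so it is zero.
\end{proof}

For $t\in\calM^\times(\Z_p)$ above $(x,y)$ put $F(t)\coloneqq\psi_p(t)-h(x,y)$. If $t\in\calM^\times(\Z)$, write $t=a\langle D,E\rangle$ over $\Q$. Then Lemma~\ref{lem:vanish} and the product formula give
\[
\psi_p(t)=\sum_q\psi_q(t)=\sum_qh_q(D,E)=h(x,y).
\]
Applying $F$ to each of the $n$ components of a point of $T$, we obtain a continuous map $F\colon T(\Z_p)\to\Q_p^n$ such that
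\begin{equation}\label{eq:F}
F=0\ \text{ on }\ol{T(\Z)},\qquad F(at)=\log a+F(t)\ \text{ for }a\in(\Z_p^\times)^n .
\end{equation}

\section{Embedding the curve}\label{sec:curve}

We now restrict $F$ to the curve. The only geometry needed takes place over $\Q$.

\begin{proposition}\label{prop:pullback}
For every simple open $U$ we have $F\circ\jt_U=m(\sigma-c_U)$ on $U(\Z_p)$.
\end{proposition}
\begin{proof}
We treat one component and drop the index $i$. Put $B=Z|_{X\times b}$ and $C=Z|_\Delta$; neither has $b$ in its support. The divisor $\calA=Z+X_\Q\times(B-C)$ restricts to $A(z)$ on $z\times X$. Hence, over $X_\Q$, the torsor $j_b^*T$ belongs to the line bundle
\[
\calO(m\calA)|_\Delta\otimes\calO(m\calA)|_{X\times b}^{-1},
\]
and $z\mapsto\langle z-b,mA(z)\rangle$ is its rational section $1\otimes1^{-1}$. This section has no zeros or poles, since $\calA|_\Delta=C+(B-C)=\calA|_{X\times b}$. Two trivializations over a projective curve differ by a constant. So there is a $\lambda\in\Q^\times$ with $\jt_U(z)=\lambda\langle z-b,mA(z)\rangle$ for general $z$. For every prime $q$ and general $z\in U(\Z_q)$ this gives
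\begin{equation}\label{eq:local}
\psi_q(\jt_U(z))=\chi_q(\lambda)+m\,h_q(z-b,A(z)).
\end{equation}

For $q\neq p$ the left side is zero by Lemma~\ref{lem:vanish}. Thus $c_U$ is well defined, and
\[
mc_U=\sum_{q\neq p}\chi_q(\lambda)=-\chi_p(\lambda).
\]
Now \eqref{eq:local} for $q=p$ and \eqref{eq:sigma} give $F(\jt_U(z))=m\sigma(z)-mc_U$ for general $z$. By continuity this holds on all of $U(\Z_p)$.
\end{proof}

\section{Integer points of the torsor}\label{sec:integer}

Next we locate $\ol{T(\Z)}$ inside the zero set of $F$. In this section and the next, two points are called \defi{congruent} if they have the same reduction modulo $p$.

\begin{proposition}\label{prop:closure}
Let $t\in T(\Z_p)$ lie above $x\in J(\Z_p)$.
\begin{enumerate}
\item[(a)] We have $t\in\ol{T(\Z)}$ if and only if $F(t)=0$, $x\in\ol{J(\Z)}$, and $t$ is congruent to a point of $T(\Z)$.
\item[(b)] We have $t\in\mu\cdot\ol{T(\Z)}$ if and only if $F(t)=0$ and $x\in\ol{J(\Z)}$.
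\end{enumerate}
\end{proposition}
\begin{proof}
The conditions are necessary by \eqref{eq:F} and continuity. Suppose from now on that $F(t)=0$ and $x\in\ol{J(\Z)}$. Choose $x_k\in J(\Z)$ converging to $x$, and lifts $t_k\in T(\Z)$. As $T(\Z_p)$ is compact, a subsequence converges to some $t'\in\ol{T(\Z)}$ above $x$. Write $t=at'$. By \eqref{eq:F} we have $\log a=0$, that is, $a\in\mu$. This proves (b).

For (a), let $t$ be congruent to $t_0\in T(\Z)$, which lies above $x_0$. It suffices to choose all $t_k$ congruent to $t_0$, for then $a\equiv1\bmod p$ and so $a=1$. The difference $x-x_0$ lies in the pro-$p$ group $\ol{J(\Z)_0}$, in which $(p-1)J(\Z)_0$ is dense. So we may take $x_k=x_0+(p-1)y_k$ with $y_k\in J(\Z)_0$.

Let $s\in\calM^\times(\Z)$ be the $i$-th component of $t_0$; it lies above $(x_0,\alpha_i(x_0))$. Choose $v,w\in\calM^\times(\Z)$ above $(y_k,\alpha_i(x_0))$ and $(x_k,mf_i(y_k))$. The integer point
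\[
\bigl(s\otimes_1v^{\otimes_1(p-1)}\bigr)\otimes_2w^{\otimes_2(p-1)}
\]
lies above $(x_k,\alpha_i(x_k))$, and we take it as the $i$-th component of $t_k$. Since $y_k$ reduces to $0$, the points $v$ and $w$ reduce into the subgroup $\F_p^\times$ for $\otimes_1$ and $\otimes_2$ respectively. Their $(p-1)$-st powers therefore reduce to the identity, and $t_k$ is congruent to $t_0$.
\end{proof}

\section{The comparison theorem}\label{sec:comparison}

We first spell out the terms used in Theorem~\ref{thm:main}. All but the last are from \cite[Section~8]{DRHS}.

\begin{definition}\label{def:sieve}
Let $P\in X(\Q_p)_{\Coh}$. It \defi{fails the Mordell--Weil sieve} at $p$ if $j_b(P)$ is congruent to no point of $J(\Z)$. The Mordell--Weil group is \defi{of bad reduction} at $p$ if $\ol{J(\Z)_0}\neq J(\Z_p)_0$. (Both are free $\Z_p$-modules of rank $g$, so this means that the inclusion is not injective modulo $p$.) The \defi{$p$-saturation} of $\ol{J(\Z)}$ consists of the $x\in J(\Z_p)$ with $p^kx\in\ol{J(\Z)}$ for some $k\geq0$.

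Finally, $P$ \defi{fails the sieve on $T$} at $p$ if, for every simple open $U$ with $P\in U(\Z_p)$ and $\sigma(P)=c_U$, the point $\jt_U(P)$ is congruent to no point of $T(\Z)$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A rational point lies in some $U(\Z)$, which $\jt_U$ maps into $T(\Z)$. This gives the first inclusion, and the second is clear.

The constant $c_U$ does not involve the fiber of $U$ at $p$. So if $\sigma(P)=c_U$, we can change that fiber to arrange $P\in U(\Z_p)$. Propositions~\ref{prop:pullback} and~\ref{prop:closure}, applied to $t=\jt_U(P)$, now give
\begin{align*}
X(\Z_p)^\mu_{\Geo}&=\{P\in X(\Q_p)_{\Coh}\mid j_b(P)\in\ol{J(\Z)}\},\\
X(\Z_p)_{\Geo}&=\{P\in X(\Z_p)^\mu_{\Geo}\mid \text{\eqref{c3} does not hold}\}.
\end{align*}

It remains to see that $j_b(P)\notin\ol{J(\Z)}$ if and only if \eqref{c1} or \eqref{c2} holds. Each condition is clearly sufficient. Conversely, suppose that $j_b(P)\notin\ol{J(\Z)}$ and that $j_b(P)$ is congruent to some $x_0\in J(\Z)$. Then $j_b(P)-x_0$ is a nonzero element of the finite $p$-group $J(\Z_p)_0/\ol{J(\Z)_0}$, and \eqref{c2} follows.
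\end{proof}

\begin{remark}
The proof never uses that the $f_i$ form a basis. It applies to any nonempty list of independent symmetric endomorphisms of trace zero.
\end{remark}

\begin{remark}
If $p=3$, then $\mu$ consists of signs and $X(\Z_p)_{\Geo}=X(\Z_p)^\mu_{\Geo}$. For any $p$, this equality holds after multiplying all $Z_i$ by $e=(p-1)/2$. Indeed, doing so changes neither $X(\Q_p)_{\Coh}$ nor, by the theorem, $X(\Z_p)^\mu_{\Geo}$. The $e$-th power for $\otimes_2$ maps the old torsor to the new one, respects integer points and the lifts $\jt_U$, and sends $\mu$ to signs.
\end{remark}

\section{Example}\label{sec:example}

Let $X$ be the minimal regular model of
\[
y^2=x^6-11x^4+35x^2-9 .
\]
Up to scaling $y$, this is the equation of $X_0^*(129)$ given by Bars and Gonz\'alez \cite{BG}. Take $p=5$ and $b=(3,12)$.

\begin{proposition}\label{prop:example}
The hypotheses of Theorem~\ref{thm:main} hold, and the Mordell--Weil group is not of bad reduction at $5$. The residue disk of $b$ contains two points of $X(\Q_5)_{\Coh}\setminus X(\Z_5)_{\Geo}$, with $x\equiv8$ and $x\equiv13\pmod{25}$. In particular, these points satisfy neither \eqref{c1} nor \eqref{c2}.
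\end{proposition}

The rest of the section proves this. All computations can be done by hand.

\subsection{The Jacobian}
The curve has two maps $\pi_i\colon X_\Q\to E_i$ of degree $2$:
\begin{align*}
E_1&\colon v^2+v=u^3+u^2, & \pi_1(x,y)&=\Bigl(\frac{x^2-5}{4},\frac{y-4}{8}\Bigr),\\
E_2&\colon v^2+v=u^3-u^2-19u+39, & \pi_2(x,y)&=\Bigl(\frac{13-9x^{-2}}{4},\frac{9yx^{-3}-4}{8}\Bigr).
\end{align*}
These are the curves 43A1 and 129A1 of \cite{Cre}, with discriminants $-43$ and $-3^4\cdot43$. Each $E_i(\Q)$ is infinite cyclic. The table lists a generator $G_i$, and a generator $H_i$ of the kernel of reduction modulo $5$.
\[
\begin{array}{cccccc}
\toprule
i & G_i & Q_i\coloneqq\pi_i(b) & H_i & u(H_i) & u(Q_i+H_i)\\
\midrule
1 & (0,0) & -3G_1=(1,1) & 10G_1 & 209/400 & 21\\
2 & (1,4) & -2G_2=(3,0) & 8G_2 & 871/225 & 33/16\\
\bottomrule
\end{array}
\]
The map $(\pi_{1*},\pi_{2*})\colon J_\Q\to E_1\times E_2$ is an isogeny of degree $4$, and $E_1$ is not isogenous to $E_2$. Hence $r=\rho=2$. Since $\ord_5u(H_i)=-2$, the points $\pi_i^*H_i$ generate $J(\Z_5)_0$ topologically. Thus $\ol{J(\Z)_0}=J(\Z_5)_0$, which proves the first sentence of the proposition.

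The Jacobian has good reduction away from $3$ and $43$. The sextic has discriminant $2^{22}\cdot3^2\cdot43^2$. Modulo $3$ our equation gives a geometrically irreducible curve with one node, of thickness $2$. Modulo $43$ it gives one with two nodes, of thickness $1$. The geometric component groups are therefore $\Z/2\Z$ and $0$, so $m=2$. The endomorphisms of trace zero are generated by the involution $w(x,y)=(-x,y)$. So $f_1=\pm w$, and the sign affects none of our sets.

\subsection{A coordinate on the torsor}
Extend $\pi_i$ to $J$ by $\pi_i(\xi)=\pi_{i*}\xi+Q_i$, and put $\Theta=\pi_2^*(0)-\pi_1^*(0)$. Then $j_b^*\Theta=\Div x$. Viewed as endomorphisms, the N\'eron--Severi class of $\Theta$ is $(1-w)-(1+w)=-2w$, and that of $T$ is $\pm2mw=\pm4w$. A line bundle on $J_\Q$ is determined by its class and its restriction to $X_\Q$. So $T_\Q\simeq\calO(-2\Theta)^\times$ for a suitable sign of $f_1$. This gives a rational function $\tau$ on $T$ with $\tau(at)=a\tau(t)$, whose divisor on $T_\Q$ is the pullback of $2\Theta$. Along any lift of $j_b$ it restricts to a constant multiple of $x^2$. Let $U$ and $U'$ be the simple opens containing $b$ and $b'=(1,4)$, and scale $\tau$ so that $\tau(\jt_U(b))=1$. As the $Q_i$ are nonzero modulo $5$, the function $\tau$ is a unit at all points above $0\in J(\F_5)$.

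For nonzero $R\in E_i(\Q)$ let $\delta_i(R)$ be the denominator of $u(R)$, divided by $3$ if $i=2$ and $R$ is an odd multiple of $G_2$. These odd multiples meet the middle component of the fiber of type $I_4$ at $3$. So for every $q$ the function $\ord_q\delta_i$ is a N\'eron function for the divisor $2(0)$, and
\begin{equation}\label{eq:parallelogram}
\delta_i(R+H)\,\delta_i(R-H)=\delta_i(R)^2\,\delta_i(H)^2\,(u(R)-u(H))^2
\end{equation}
whenever all terms are defined \cite[Section~VI.4 and Exercise~6.3]{Sil}.

The integral structure of $\calM^\times$ induces N\'eron's local height at every prime \cite[Section~2]{MT}. Hence $\ord_q\tau(t)$, for $t\in T(\Z_q)$ above $\xi$, is a N\'eron function of $\xi$ for the divisor $2\Theta$. Such functions are unique up to a constant, and are compatible with homomorphisms and translations \cite[Chapter~11, Section~1]{Lang}. Fixing the constants at $\jt_U(b)$, we find
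\begin{equation}\label{eq:tau}
\tau(t)=\pm\frac{\delta_2(\pi_2\xi)}{\delta_1(\pi_1\xi)}
\end{equation}
for all $t\in T(\Z)$ above a point $\xi$ outside the support of $\Theta$. We have $\pi_1(b')=(-1,0)$ and $\pi_2(b')=G_2$. So, for a suitable sign of $\jt_{U'}$,
\[
\tau\circ\jt_U=x^2/9,\qquad\tau\circ\jt_{U'}=x^2/3 .
\]

\subsection{Computing modulo \texorpdfstring{$25$}{25}}
For $\xi\in J(\Z)_0$ write $\pi_i\xi=Q_i+k_iH_i$. Every pair of even integers $(k_1,k_2)$ occurs, as one sees from the points $\pi_i^*H_i$. Modulo $25$ the coordinate $u(\pi_i\xi)$ is an affine function of $k_i$. Also $\delta_i(H_i)^2(u(\pi_i\xi)-u(H_i))^2$ is $209^2\equiv6$ for $i=1$ and $871^2\equiv16$ for $i=2$. The table and induction with \eqref{eq:parallelogram} give, modulo $25$,
\begin{equation}\label{eq:mod25}
\begin{aligned}
u(\pi_1\xi)&\equiv1+20k_1, &\qquad \delta_1(\pi_1\xi)&\equiv6^{k_1(k_1-1)/2},\\
u(\pi_2\xi)&\equiv3+10k_2, & \delta_2(\pi_2\xi)&\equiv16^{k_2(k_2+1)/2}.
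\end{aligned}
\end{equation}
In particular, by \eqref{eq:tau},
\begin{equation}\label{eq:obstruction}
\tau\equiv\pm1\pmod5\quad\text{at all points of $\ol{T(\Z)}$ above $J(\Z_5)_0$.}
\end{equation}

For $\nu\in\Z_5$ let $P_\nu$ be the point in the disk of $b$ with $x=3+5\nu$. Identify the residue disk of $\jt_U(b)$ with $\Z_5^3$ by local parameters divided by $5$, the first two coming from $J$. By \cite[Theorem~4.10]{EL}, the part of $\ol{T(\Z)}$ in this disk is the image of a map $\Z_5^2\to\Z_5^3$ given by integral convergent power series, whose reductions modulo $5$ have degrees at most $1$, $1$ and $2$. By \eqref{eq:obstruction} and the density of $J(\Z)_0$, this image surjects onto $J(\Z_5)_0$. So the first two series define a map that is invertible modulo $5$, and hence has an inverse of the same kind. The image is therefore the graph over $J(\Z_5)_0$ of an integral convergent power series that is at most quadratic modulo $5$. Let $s_\nu$ be its point above $j_b(P_\nu)$. Then
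\[
9\,\tau(s_\nu)/x(P_\nu)^2=1+5\Phi(\nu),
\]
where $\Phi\in\Z_5\langle\nu\rangle$ is at most quadratic modulo $5$.

To find $\Phi(\nu)$ modulo $5$, we may replace $j_b(P_\nu)$ by any $\xi\in J(\Z)_0$ that agrees with it modulo $25$. This agreement can be tested with the functions $u\circ\pi_i$, which are \'etale coordinates on the disk. We have $u(\pi_1P_\nu)\equiv1+20\nu$ and $u(\pi_2P_\nu)\equiv3+5\nu$ modulo $25$, so we take $k_1\equiv\nu$ and $k_2\equiv3\nu$ modulo $5$. Since $9/x(P_\nu)^2\equiv1+5\nu$, equations \eqref{eq:tau} and \eqref{eq:mod25} give
\[
\Phi(\nu)\equiv\nu+3\cdot\frac{3\nu(3\nu+1)}{2}-\frac{\nu(\nu-1)}{2}\equiv3\nu^2+\nu\pmod5 .
\]

Let $\zeta\equiv7\pmod{25}$ be a square root of $-1$ in $\Z_5$. The equation $1+5\Phi(\nu)=3\zeta$ reduces to $3\nu^2+\nu\equiv4\pmod5$, which has the simple roots $1$ and $2$. By Hensel's lemma both lift to solutions $\nu\in\Z_5$. For either one, the point $P=P_\nu$ satisfies $s_\nu=\zeta\,\jt_{U'}(P)$. Hence $P\in X(\Z_5)^\mu_{\Geo}\subseteq X(\Q_5)_{\Coh}$.

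Suppose finally that $\jt_{U''}(P)\in\ol{T(\Z)}$ for some simple open $U''$. Over $\Q$ we have $\jt_{U''}=a\,\jt_{U'}$ with $a\in\Q^\times\cap\Z_5^\times$. By \eqref{eq:F} we get $\log a=0$, so $a=\pm1$. Then $\tau(\jt_{U''}(P))=\pm x(P)^2/3\equiv\pm3\pmod5$, contradicting \eqref{eq:obstruction}. Thus $P\notin X(\Z_5)_{\Geo}$, and Proposition~\ref{prop:example} is proved.\qed

\end{document}
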